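\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\bN{\mathbb N} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\ba{\mathbf a} \def\bp{\mathbf p} \def\bs{\mathbf s}
\def\bt{\mathbf t} \def\bv{\mathbf v} \def\bx{\mathbf x}
\def\by{\mathbf y} \def\bz{\mathbf z} \def\bT{\mathbf T}
\def\bzero{\mathbf 0}
\def\bbet{{\boldsymbol\beta}} \def\bxi{{\boldsymbol\xi}}
\def\cG{\mathcal G} \def\cH{\mathcal H} \def\cM{\mathcal M}
\def\alp{\alpha} \def\del{\delta} \def\eps{\varepsilon}
\def\lam{\lambda} \def\ome{\omega} \def\sig{\sigma}
\def\le{\leqslant} \def\ge{\geqslant}
\def\d{\,\mathrm d}

\begin{document}

\title[Multiplicative approximation via thin boxes]
{Thin boxes and multiplicative diophantine approximation on hypersurfaces}
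\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83 (primary); 42A16 (secondary)}
\keywords{Gallagher's theorem, diophantine approximation, hypersurfaces,
Fourier decay}

\begin{abstract}
Chow and Yu established an inhomogeneous form of Gallagher's theorem on curved
hypersurfaces and on affine hyperplanes. We give a short proof of all four of
its parts. Both divergence statements come from a single argument, in which one
coordinate is frozen and any polynomial rate of Fourier decay on the resulting
slice is enough. The argument works in $\bR^k$ for every $k \ge 3$, in place of
$k \ge 5$ (curved) and $k \ge 9$ (flat).
\end{abstract}

\maketitle

\section{Introduction}

Write $\|\cdot\|$ for the distance to $\bZ$. Littlewood conjectured that
\[
\liminf_{n \to \infty} n \|nx\| \cdot \|ny\| = 0
\]
for all real $x$ and $y$. Any exceptions form a set of Hausdorff dimension zero
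\cite{EKL}, and for typical points much more is true. Given $k \ge 2$, a shift
$\by \in \bR^k$ and a function $\psi: \bN \to [0,1)$, put
\[
A_n = \{ \bx \in \bR^k : \|nx_1 - y_1\| \cdots \|nx_k - y_k\| < \psi(n) \},
\qquad
W = W_k^\times(\psi,\by) = \limsup_{n \to \infty} A_n.
\]
The size of $W$ is governed by the series
\begin{equation} \label{series}
\sum_{n=1}^\infty \psi(n) (\log n)^{k-1}.
\end{equation}

\begin{thm}[Gallagher \cite{Gal}, 1962]
Suppose $\psi$ is non-increasing. Then $W_k^\times(\psi,\bzero)$ is Lebesgue
null if \eqref{series} converges, and has full measure if \eqref{series}
diverges.
\end{thm}

Chow and Technau \cite{CT} extended this to arbitrary shifts.

\subsection{Multiplicative approximation on manifolds}

The same dichotomy is expected on any non-degenerate manifold. On the
convergence side, Kleinbock and Margulis \cite{KM} dealt with
$\psi(n) = n^{-1-\eps}$, and Badziahin and Levesley \cite{BL} with planar
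curves. For monotonic $\psi$ and $\by = \bzero$, the convergence problem has now
been solved by Beresnevich, Datta and Yang \cite{BDY} and, for smooth manifolds,
by Chow, Srivastava, Technau and Yu \cite{CSTY}. Both proofs use quantitative
non-divergence. For affine subspaces, see \cite{HuaAffine, CSTY}.

Less is known about divergence. There are results for lines parallel to an axis
\cite{BHV, Chow, CT} and for planar lines \cite{ChowYang}. Very recently, Datta
and Jana \cite{DJ} treated planar curves with $\by = \bzero$, using an effective
form of Ratner's theorem. For hypersurfaces in higher dimensions, the only
divergence results of which we are aware are those of Chow and Yu \cite{CY}.

Our aim is to give a simple proof of the four theorems on hypersurfaces in
\cite{CY}. The proof also widens the range of dimensions.

\medskip
\begin{center}
\begin{tabular}{l|c|c}
& curved & flat \\ \hline
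convergence & $k \ge 2$ & $k \ge 2$ \\ \hline
divergence, in \cite{CY} & $k \ge 5$ & $k \ge 9$ \\ \hline
divergence, here & $k \ge 3$ & $k \ge 3$
\end{tabular}
\end{center}
\medskip

Throughout, the shift $\by \in \bR^k$ is arbitrary, and $\psi$ is not assumed to
be monotonic unless we say so. On a hypersurface, `almost every' refers to the
induced Lebesgue measure. The conclusions therefore hold for all absolutely
continuous measures, including those used in \cite{CY}.

\subsubsection{Curved hypersurfaces}

Let $\cM$ be a smooth hypersurface in $\bR^k$, not necessarily closed, whose
Gaussian curvature vanishes nowhere.

\begin{thm}[Curved convergence theory] \label{CC}
Let $k \ge 2$. If \eqref{series} converges, then almost no point of $\cM$
belongs to $W$.
\end{thm}

\begin{remark}
This is \cite[Theorem 1.9]{CY}. There the case $k=2$ is referred to \cite{BL},
which concerns monotonic $\psi$ and $\by = \bzero$. To obtain the statement in
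full, we prove that case in Appendix \ref{plane}. Nothing else depends on the
appendix.
\end{remark}

\begin{thm}[Curved divergence theory] \label{CD}
Let $k \ge 3$. If $\psi$ is non-increasing and \eqref{series} diverges, then
almost every point of $\cM$ belongs to $W$.
\end{thm}

For $k \ge 5$, this is \cite[Theorem 1.11]{CY}.

\subsubsection{Affine hyperplanes}

Let
\[
\cH = \{ \bx \in \bR^k : x_1 + \alp_2 x_2 + \cdots + \alp_k x_k = \gamma \},
\]
and let $\ell$ be the number of non-zero entries of $(1,\alp_2,\ldots,\alp_k)$.
The \emph{simultaneous exponent} $\ome(\bv)$ of a real vector $\bv$ is the
supremum of those $w$ for which $\max_j \|nv_j\| < n^{-w}$ has infinitely many
solutions $n \in \bN$. The \emph{dual exponent} $\ome^*(\bv)$ is defined
likewise, using integer vectors $\bt$ with $\|\bt \cdot \bv\| < |\bt|^{-w}$.

\begin{thm}[Flat convergence theory] \label{FC}
Let $k \ge 2$ and $\ome(\alp_2,\ldots,\alp_k) < \ell$. If \eqref{series}
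converges, then almost no point of $\cH$ belongs to $W$.
\end{thm}

\begin{thm}[Flat divergence theory] \label{FD}
Let $k \ge 3$ and $\ome(\alp_2,\ldots,\alp_{k-1}) < \infty$. If $\psi$ is
non-increasing and \eqref{series} diverges, then almost every point of $\cH$
belongs to $W$.
\end{thm}

\begin{remark}
Theorem \ref{FC} is \cite[Theorem 1.13]{CY}. Theorem \ref{FD} contains
\cite[Theorem 1.15]{CY}, where the hypothesis is
$k > 4 + 2\max_{i<j} \ome^*(\alp_i,\alp_j)$, because
\[
\ome(\alp_2,\ldots,\alp_{k-1}) \le \ome(\alp_2) \le \ome^*(\alp_2,\alp_3).
\]
After permuting coordinates, it is now enough that a single $\alp_j$ is neither
rational nor Liouville.
\end{remark}

\subsection{The method}

Most of the work lies in the divergence theory. From \cite{CY} we take the plan
of comparing the variance of a counting function with its Lebesgue counterpart,
and the observation that a positive proportion of $A_n$ will do. Chow and Yu use
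the part of $A_n$ where every $\|nx_j - y_j\|$ is roughly $n^{-1/k}$. Its
Fourier series has about $n$ significant terms. They therefore need to count
integer matrices under geometric constraints, separately in the curved and flat
settings, and the counts succeed only in high dimensions.

We use instead the thin boxes where $\|nx_k - y_k\|$ is roughly $1/n$, and the
other factors are tiny negative powers of $n$. There are three steps.
\begin{enumerate}
\item Bound the Lebesgue variance, by comparing a Riemann sum with an integral.
\item Freeze $x_k$. Only those $n$ with $\|nx_k - y_k\| < n^{\eps-1}$ survive.
For almost every $x_k$ they are very sparse, and only finitely many pairs of
them come close to satisfying a small linear relation without satisfying it.
\item Transfer the variance to the slice. So few denominators and frequencies
remain that any power saving, with the triangle inequality, is enough.
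\end{enumerate}
The hypersurface plays no role in these steps. It is used only at the end, to
supply slices with some Fourier decay. No separate first moment estimate is
needed, nor any uniformity from one slice to another.

Several of the ingredients have a history. Step (1) is a variant of the overlap
estimates in \cite{Gal} and \cite[\S 6]{CY}, and it leads to the same kind of
gcd sums. Freezing coordinates and working in the resulting Bohr set is familiar
from \cite{BHV, Chow, CT}. Fourier decay was applied along sparse sequences of
denominators in \cite{PV, PVZZ}, and the condition in Step (2) is akin to the
separation condition in \cite{PVZZ}. Outside the appendix, our convergence proof
is that of \cite{CY}, shortened by the use of Fej\'er kernels.

\subsection{Open problems}

Slices of a planar curve are points, so our divergence argument says nothing
when $k=2$. It would be interesting to find an elementary proof of the theorem
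of \cite{DJ}. We also do not know the optimal diophantine hypothesis in
Theorem~\ref{FD}.

\subsection*{Organisation}

In \S \ref{framework}, we prove a criterion for convergence and state a fibre
theorem for divergence. Step (1) occupies \S \ref{lebesgue}, and Steps (2) and
(3) occupy \S \ref{transference}. The four theorems are deduced in
\S \ref{finale}, with planar curves left to Appendix \ref{plane}.

\subsection*{Notation}

The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meanings, with
constants that may depend on $k$ and on fixed data. We put $e(x) = e^{2\pi i x}$
and $x_+ = \max\{x,0\}$, and write $|\cdot|$ for the supremum norm and $\tau$
for the divisor function. Measures and functions are Borel, and
$\hat\mu(\bxi) = \int e(\bxi \cdot \bx) \d\mu(\bx)$. `Periodic' means invariant
under integer translations. In any dimension, $\lam$ is Lebesgue measure on the
unit cube, and $\lam(f) = \int f \d\lam$.

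For $T \in \bN$, the Fej\'er kernel
\[
K_T(x) = \sum_{|t| < T} \Big(1 - \frac{|t|}T\Big) e(tx)
= \frac1T \Big( \frac{\sin \pi T x}{\sin \pi x} \Big)^2
\]
is non-negative and has mean $1$. It satisfies $K_T(x) \gg T$ when
$\|x\| \le 1/(2T)$, and $\int_0^1 \|x\| K_T(x) \d x \ll T^{-1} \log (2T)$.

\section{A general framework} \label{framework}

\subsection{Convergence}

Call $\bT \in \bN^k$ \emph{dyadic} if its entries lie in $\{1,2,4,\ldots\}$, and
put $\Pi(\bT) = T_1 \cdots T_k$. For a finite measure $\mu$ on $\bR^k$, define
\begin{equation} \label{Jdef}
J(n,\bT) = \int \prod_{j \le k} K_{T_j}(nx_j - y_j) \d\mu(\bx)
= \sum_{\bt \in \bZ^k} c_\bT(\bt) e(-\bt \cdot \by) \hat\mu(n\bt),
\end{equation}
where $c_\bT(\bt) = \prod_j (1 - |t_j|/T_j)_+$.

\begin{lem}[Convergence criterion] \label{criterion}
Suppose that \eqref{series} converges and that, for some $C, \eta > 0$,
\begin{equation} \label{excess}
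\sum_{n=1}^\infty \
\sum_{\substack{\bT \text{ dyadic} \\ \Pi(\bT) \le n^{1+\eta}}}
\frac{(J(n,\bT) - C)_+}{\Pi(\bT)} < \infty.
\end{equation}
Then $\mu(W) = 0$.
\end{lem}

Except in the appendix, we verify \eqref{excess} simply by showing that
$J(n,\bT) \ll 1$ whenever $n$ is large and $\Pi(\bT) \le n^{1+\eta}$.

\begin{proof}
Let $n$ be large, and let $P$ be the greatest power of two not exceeding
$4^{-k}/(\psi(n) + n^{-1-\eta})$. Given $\bx \in A_n$, put
$\del_j = \|nx_j - y_j\|$, and let $T_j \le P$ be the greatest power of two with
$\del_j \le 1/(2T_j)$. Either some $T_j$ equals $P$, or $T_j > 1/(4\del_j)$ for
all $j$. In both cases $\Pi(\bT) \ge P$. By halving entries we can arrange that
$\Pi(\bT) = P$, and then $\prod_j K_{T_j}(nx_j - y_j) \gg P$. There are
$O((\log n)^{k-1})$ dyadic vectors with product $P$, so
\[
\mu(A_n) \ll \sum_{\Pi(\bT) = P} \frac{J(n,\bT)}P
\ll (\psi(n) + n^{-1-\eta})(\log n)^{k-1}
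+ \sum_{\Pi(\bT) = P} \frac{(J(n,\bT) - C)_+}P.
\]
As $P \le n^{1+\eta}$, this is summable over $n$, and the first Borel--Cantelli
lemma applies.
\end{proof}

\subsection{Divergence}

Put $d = k-1$, and write points of $\bR^k$ as $(\bz,u)$, with $\bz \in \bR^d$
and $u \in \bR$. A vector $\bbet \in \bR^d$ is \emph{diophantine} if, for some
$w \ge 1$,
\begin{equation} \label{dio}
|\bbet \cdot \bt| \gg |\bt|^{-w} \qquad (\bzero \ne \bt \in \bZ^d).
\end{equation}
By the first Borel--Cantelli lemma, almost every vector is diophantine.

\begin{thm}[Fibre theorem] \label{fibre}
Let $k \ge 3$, and suppose that $\psi(n) \le 1/n$ for all $n$ and that
\eqref{series} diverges. Fix a diophantine vector $\bbet \in \bR^d$ and
$\sig \in (0,1]$. Then there is a set $\cG \subseteq \bR$ of full Lebesgue
measure with the following property. If $u \in \cG$, and $\nu$ is a probability
measure on $\bR^d$ with
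\begin{equation} \label{decay}
\hat\nu(\bxi) \ll_\nu |\bbet \cdot \bxi|^{-\sig}
\qquad (\bzero \ne \bxi \in \bZ^d),
\end{equation}
then $(\bz,u) \in W$ for $\nu$-almost every $\bz$.
\end{thm}

The point is that $\cG$ does not depend on $\nu$, so $\nu$ may vary with $u$.

\begin{remark} \label{truncate}
If $\psi$ is non-increasing and \eqref{series} diverges, then we may assume that
$\psi(n) \le 1/n$. Indeed, passing to $\min\{\psi(n), 1/n\}$ can only shrink
$W$. If this alters infinitely many values $\psi(N)$, then the new function is
at least $1/N$ on $(N/2,N]$ for each such $N$, so the series still diverges.
\end{remark}

\section{The Lebesgue case} \label{lebesgue}

\subsection{Overlaps}

Write $\theta = \theta(m,n) = \gcd(m,n)/n$. For fixed $\kappa \in [0,1)$,
\begin{equation} \label{gcd}
\sum_{m \le n} \theta(m,n) m^{-\kappa}
\le \sum_{g \mid n} \frac gn \sum_{a \le n/g} (ga)^{-\kappa}
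\ll \tau(n) n^{-\kappa}.
\end{equation}
The next lemma holds in every dimension $k \ge 1$.

\begin{lem}[Overlap estimate] \label{overlap}
Let $U, V: \bR^k \to [0,1]$ be periodic. Suppose $U$ is a non-increasing
function of each $\|x_j\|$, and vanishes unless $\max_j \|x_j\| \le r$. Then,
for $m,n \in \bN$,
\[
\int U(m\bx - \by) V(n\bx - \by) \d\lam(\bx)
\le \lam(V) \big( \lam(U) + 2k\theta (2r + \theta)^{k-1} \big).
\]
\end{lem}

\begin{proof}
Substitute $\bx + \ba/n$ for $\bx$, and average over
$\ba \in \{1,\ldots,n\}^k$. This leaves $V(n\bx - \by)$ unchanged, and replaces
$U(m\bx - \by)$ by the average of $U$ over a coset of $(\theta\bZ/\bZ)^k$. We
turn this average into $\lam(U)$, one coordinate at a time.

In a single variable, $U$ has total variation at most $2$ over a period, so its
average over a coset of $\theta\bZ/\bZ$ is within $2\theta$ of its integral.
There is no error at all unless the other $k-1$ variables satisfy
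$\|x_j\| \le r$. Each of them does so with probability at most $2r + \theta$,
whether it is uniform on a coset or on $\bR/\bZ$. Each of the $k$ steps
therefore costs at most $2\theta(2r + \theta)^{k-1}$.
\end{proof}

\subsection{Weights}

Fix $\eps \in (0,1]$, and suppose that $\psi(n) \le n^{-\eps}$ for all $n$. Put
$r = r_n = n^{-\eps/(2k)}$ and
\[
\Phi_n(\bx) = \bigg( 1 - \max \bigg\{
\frac{\|x_1\|}r, \ldots, \frac{\|x_d\|}r, \
\frac{\|x_k\|}{\psi(n)} \prod_{j \le d} (\|x_j\| + r^2)
\bigg\} \bigg)_+,
\]
with $\Phi_n = 0$ if $\psi(n) = 0$. This takes values in $[0,1]$, and is
non-increasing in each $\|x_j\|$.

\begin{lem} \label{weights}
The functions $\Phi_n$ have the following properties.
\begin{enumerate}[(a)]
\item If $\Phi_n(\bx) > 0$, then $\|x_1\| \cdots \|x_k\| < \psi(n)$,
$\max_j \|x_j\| \le r_n$ and $\|x_k\| < n^\eps \psi(n)$.
\item In each of $x_1,\ldots,x_d$, the function $\Phi_n$ is Lipschitz with
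constant $n^\eps$.
\item We have $\lam(\Phi_n) \gg \psi(n) (\log n)^{k-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $\psi(n) > 0$. Part (a) follows from the definition and
\begin{equation} \label{thin}
\psi(n) \prod_{j \le d} (\|x_j\| + r^2)^{-1} \le \psi(n) r^{-2d}
= n^\eps \psi(n) r^2 \le r^2.
\end{equation}

For (b), regard $1 - \Phi_n$ as a function of $s = \|x_j\|$. It is the maximum
of a constant, $\min\{1, s/r\}$ and $\min\{1, b(s + r^2)\}$, for some $b \ge 0$.
The last of these is constant unless $b < r^{-2}$. All three are thus Lipschitz
with constant $r^{-2} \le n^\eps$.

For (c), note that $\Phi_n \ge 1/2$ if $\|x_1\|, \ldots, \|x_d\| \le r/2$ and
$\|x_k\|$ is at most half of the left-hand side of \eqref{thin}. This region has
measure
\[
\psi(n) \bigg( 2\int_0^{r/2} \frac{\mathrm ds}{s + r^2} \bigg)^d
\ge \psi(n) (\log(1/r))^d. \qedhere
\]
\end{proof}

\subsection{The variance}

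Define
\[
S_N(\bx) = \sum_{n \le N} \Phi_n(n\bx - \by), \qquad
E_N = \lam(S_N) = \sum_{n \le N} \lam(\Phi_n).
\]
By Lemma \ref{weights}, the sequence $S_N(\bx)$ is bounded whenever
$\bx \notin W$, and $E_N \to \infty$ if \eqref{series} diverges.

\begin{lem}[Lebesgue variance] \label{variance}
If $k \ge 3$, then $\lam((S_N - E_N)^2) \ll E_N$.
\end{lem}

\begin{proof}
For $m \le n$, apply Lemma \ref{overlap} with $U = \Phi_m$ and $V = \Phi_n$.
This gives
\[
\lam((S_N - E_N)^2) = \lam(S_N^2) - E_N^2
\ll \sum_{n \le N} \lam(\Phi_n)
\sum_{m \le n} \big( \theta(m,n) r_m + \theta(m,n)^3 \big).
\]
By \eqref{gcd} and the divisor bound, $\sum_{m \le n} \theta(m,n) r_m \ll 1$.
Each $\theta(m,n)$ is the reciprocal of an integer $q$, and a given $q$ arises
from at most $q$ values of $m \le n$. Hence
$\sum_{m \le n} \theta(m,n)^3 \le \sum_q q^{-2} \ll 1$.
\end{proof}

\section{Variance transference on fibres} \label{transference}

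Here we prove Theorem \ref{fibre}. With $w$ as in \eqref{dio}, we fix the small
constants
\[
c = \frac1{(w+1)(2k+w+2)}, \qquad \eps = \frac{c\sig}{10k},
\]
and use this $\eps$ in \S \ref{lebesgue}. Since $\psi(n) \le 1/n$, Lemma
\ref{weights}(a) shows that the $n$th term of $S_N(\bz,u)$ vanishes unless $u$
lies in
\[
B_n = \{ u \in \bR : \|nu - y_k\| < n^{\eps - 1} \}.
\]
By Lemma \ref{overlap} in dimension one,
\begin{equation} \label{Bmn}
\lam(B_m \cap B_n) \ll n^{\eps-1} \big( m^{\eps-1} + \theta(m,n) \big).
\end{equation}

\subsection{Resonant pairs}

Call a pair $m \le n$ \emph{resonant} if there are non-zero
$\bs, \bt \in \bZ^d$ with
\begin{equation} \label{resonant}
|\bs|, |\bt| \le n^c, \qquad 0 < |\bbet \cdot (m\bs + n\bt)| \le n^c.
\end{equation}
Put $\rho(m,n) = 1$ if the pair is resonant, and $\rho(m,n) = n^{-3\eps}$
otherwise.

\begin{lem}[Sparsity] \label{sparse}
For almost every $u \in \bR$,
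\[
D(u) := \sum_{n=1}^\infty \sum_{m \le n} \rho(m,n) 1_{B_m \cap B_n}(u) < \infty.
\]
\end{lem}

\begin{proof}
We show that $\lam(D) < \infty$. By \eqref{Bmn} and \eqref{gcd}, the
non-resonant pairs contribute
\[
\ll \sum_n n^{-3\eps} n^{\eps-1} (n^\eps + \tau(n)) < \infty.
\]

Now let $n$ be large. There are $O(n^{2dc})$ choices of $(\bs,\bt)$ in
\eqref{resonant}. Since $|\bbet \cdot \bs| \gg n^{-cw}$, each choice confines
$m$ to an interval of length $O(n^{c(w+1)})$. So $O(n^{c(2k+w-1)})$ values of
$m$ are resonant with $n$.

Consider one of them. First,
\[
mn^c \gg m|\bbet \cdot \bs| \ge n|\bbet \cdot \bt| - n^c \gg n^{1-cw},
\]
so $m \gg n^{3/4}$ and $m^{\eps-1} \ll n^{-1/2} \le n^{-1/(w+1)}$. Second, with
$g = \gcd(m,n)$, we apply \eqref{dio} to the non-zero integer vector
$(m\bs + n\bt)/g$. This yields
\[
n^c \gg g (n^{1+c}/g)^{-w}, \qquad \text{that is,} \qquad
\theta(m,n) = g/n \ll n^{c - 1/(w+1)}.
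\]
Thus $\lam(B_m \cap B_n) \ll n^{-1 + 2c - 1/(w+1)}$, by \eqref{Bmn}. The
resonant pairs therefore contribute
\[
\ll \sum_n n^{-1 + c(2k+w+1) - 1/(w+1)} = \sum_n n^{-1-c} < \infty. \qedhere
\]
\end{proof}

\subsection{Correlations}

\begin{lem}[Transference] \label{transfer}
Let $\nu$ be a probability measure satisfying \eqref{decay}, and let $m \le n$.
Let $h, h': \bR^d \to [-1,1]$ be periodic, of mean zero, and Lipschitz with
constant $n^\eps$ in each variable. Then
\[
\int h(m\bz) h'(n\bz) \d\nu(\bz)
= \int h(m\bz) h'(n\bz) \d\lam(\bz) + O_\nu(\rho(m,n)).
\]
\end{lem}

\begin{proof}
This is trivial for a resonant pair, so suppose the pair is not resonant.
Convolve $h$ and $h'$ with $K_T$ in each variable, where
$T = \lceil n^{5\eps} \rceil$. This changes them, and hence both integrals, by
$O(n^\eps T^{-1} \log(2T)) = O(n^{-3\eps})$. They are now trigonometric
polynomials with coefficients bounded by $1$, whose respective frequencies
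$\bs, \bt$ are non-zero and have norm at most $n^{5\eps} \le n^c$.

Multiplying out gives $O(n^{10d\eps})$ terms. Those with
$m\bs + n\bt = \bzero$ contribute equally to the two integrals. Any other term
has $\lam$-integral zero. It also has $|\bbet \cdot (m\bs + n\bt)| > n^c$, by
\eqref{dio} and non-resonance, so its $\nu$-integral is $O_\nu(n^{-c\sig})$.
Finally, $10d\eps - c\sig = -10\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{fibre}}

Put
\[
V_N(u) = \int (S_N(\bz,u) - E_N)^2 \d\lam(\bz),
\]
and let $\cG$ be the set of $u$ such that $D(u) < \infty$ and
$\liminf_{N \to \infty} V_N(u)/E_N^2 = 0$. By Lemma \ref{variance}, we have
$\lam(V_N)/E_N^2 \to 0$. Thus $\cG$ has full measure, by Fatou's lemma and
Lemma~\ref{sparse}.

Fix $u \in \cG$ and a probability measure $\nu$ satisfying \eqref{decay}, and
regard $S_N$ as a function of $\bz$. Let $M_N$ be its Lebesgue mean, and let
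$h_n$ be the function $\bz \mapsto \Phi_n((\bz,nu) - \by)$ minus its Lebesgue
mean. Then
\[
S_N - M_N = \sum_{n \le N} h_n(n\bz),
\]
and $h_n = 0$ unless $u \in B_n$. We square this and apply Lemma \ref{transfer}
to each term, as Lemma \ref{weights}(b) permits, to obtain
\[
\int (S_N - M_N)^2 \d\nu = \int (S_N - M_N)^2 \d\lam + O_\nu(D(u)).
\]
Since $V_N(u) = \int (S_N - M_N)^2 \d\lam + (M_N - E_N)^2$, it follows that
\[
\int (S_N - E_N)^2 \d\nu
\le 2\int (S_N - M_N)^2 \d\nu + 2(M_N - E_N)^2
= 2V_N(u) + O_\nu(D(u)).
\]
Consequently
\[
\liminf_{N \to \infty} \int (S_N/E_N - 1)^2 \d\nu = 0.
\]
The integrand tends to $1$ at every $\bz$ with $(\bz,u) \notin W$. By Fatou's
lemma, these $\bz$ form a $\nu$-null set. \qed

\section{The finale} \label{finale}

\subsection{Lebesgue measure}

We first recover the non-monotonic form of Gallagher's theorem in
\cite[Theorem 1.17]{CY}. For $\mu = \lam$ we have $J(n,\bT) = 1$, so $W$ is null
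if \eqref{series} converges. Suppose instead that it diverges, that $k \ge 3$,
and that $\psi(n) \ll n^{-\eps}$ for some $\eps \in (0,1]$. After halving $\eps$
and changing finitely many values, we have $\psi(n) \le n^{-\eps}$. Lemma
\ref{variance} and Chebyshev's inequality then show that $W$ has full measure.

\subsection{The flat case}

Let $2 \le p \le k$ and $\ome(\alp_2,\ldots,\alp_p) < \varpi < \infty$. By the
definition of the exponent,
\begin{equation} \label{gap}
\max_{2 \le j \le p} |t_j - \alp_j t_1| \gg (1 + |t_1|)^{-\varpi}
\qquad (\bzero \ne \bt \in \bZ^p).
\end{equation}
We use $x_2,\ldots,x_k$ as coordinates on $\cH$.

\begin{proof}[Proof of Theorem \ref{FC}]
Let $\mu$ be the measure on $\cH$ with density
$\prod_{j=2}^k (\sin(\pi x_j)/(\pi x_j))^2$. It has the same null sets as
Lebesgue measure on $\cH$, and
\[
\hat\mu(\bxi) = e(\gamma\xi_1) \prod_{j=2}^k (1 - |\xi_j - \alp_j \xi_1|)_+.
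\]
Choose $\varpi \in (\ome(\alp_2,\ldots,\alp_k), \ell)$ and
$\eta \in (0, \ell/\varpi - 1)$, and let $n$ be large. If $\bt \ne \bzero$
contributes to \eqref{Jdef}, then $|t_j - \alp_j t_1| < 1/n$ for
$2 \le j \le k$. Now \eqref{gap} gives $|t_1| \gg n^{1/\varpi}$, and so
$|t_j| \gg n^{1/\varpi}$ whenever $\alp_j \ne 0$. This forces
$\Pi(\bT) \gg n^{\ell/\varpi}$. Hence $J(n,\bT) = 1$ for
$\Pi(\bT) \le n^{1+\eta}$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FD}]
Choose $\beta_2,\ldots,\beta_d \in [0,1]$ independently and uniformly at random,
and put $\beta_1 = -\alp_2\beta_2 - \cdots - \alp_d\beta_d$. Then $(\bbet,0)$ is
parallel to $\cH$, and
\[
\bbet \cdot \bt = \sum_{j=2}^d \beta_j (t_j - \alp_j t_1).
\]
Let $\bzero \ne \bt \in \bZ^d$. By \eqref{gap} with $p = d$, the event
$\bbet \cdot \bt = 0$ has probability zero, and the event
$|\bbet \cdot \bt| < |\bt|^{-\varpi-k}$ has probability $O(|\bt|^{-k})$. These
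probabilities are summable, so $\bbet$ is almost surely diophantine. Fix such a
$\bbet$.

In view of Remark \ref{truncate}, we may apply Theorem \ref{fibre} with
$\sig = 1$. The uniform measure on any segment
$\{\bz + s\bbet : 0 \le s \le 1\}$ satisfies
$|\hat\nu(\bxi)| \le |\bbet \cdot \bxi|^{-1}$. Almost every $\bx \in \cH$ has
$x_k \in \cG$, and for such $\bx$ we conclude that $\bx + s(\bbet,0) \in W$ for
almost every $s \in [0,1]$. By Fubini's theorem, a single $s$ works for almost
every $\bx \in \cH$. Translation by $s(\bbet,0)$ preserves Lebesgue measure on
$\cH$, so the result follows.
\end{proof}

\subsection{The curved case}

Outside the appendix, the only result that we quote is the following classical
estimate.

\begin{thm}[Littman \cite{Lit}, 1963] \label{littman}
Let $\mu$ be a measure with a smooth, compactly supported density on a smooth
hypersurface. If at least $p$ principal curvatures are non-zero at each point,
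then $\hat\mu(\bxi) \ll |\bxi|^{-p/2}$.
\end{thm}

Theorems \ref{CC} and \ref{CD} are local, since every open cover of a subset of
$\cM$ has a countable subcover.

\begin{proof}[Proof of Theorem \ref{CC} for $k \ge 3$]
Let $\mu$ have a smooth, compactly supported density on $\cM$. For
$\bzero \ne \bt \in \bZ^k$, Theorem \ref{littman} with $p=2$ gives
\[
\hat\mu(n\bt) \ll (n|\bt|)^{-1} \ll n^{-1} \prod_{j \le k} (1 + |t_j|)^{-1/k}.
\]
Therefore $J(n,\bT) \ll 1 + n^{-1} \Pi(\bT)^{1-1/k}$. This is bounded for
$\Pi(\bT) \le n^{1+1/k}$, and Lemma~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CD}]
We need only find a coordinate whose slices are curved. The Gauss map is a local
diffeomorphism, so at almost every $\bp \in \cM$ the normal vector has no zero
entry. Fix such a point. Up to scaling, the only linear relation between
$x_1,\ldots,x_k$ on the tangent space is the one given by the normal, which
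involves all $k \ge 3$ of them. Thus $x_1, x_2, x_3$ restrict to pairwise
independent linear forms on the tangent space.

The second fundamental form is a non-zero quadratic form, so it is not divisible
by all three of these. It is therefore not identically zero on the kernel of one
of them. After permuting the coordinates of $\bx$ and $\by$, we may suppose that
this one is $x_k$. Near $\bp$, we can then write $\cM$ as a graph
\[
x_1 = F(\bv,u), \qquad \bv = (x_2,\ldots,x_{k-1}) \in \Omega,
\quad u = x_k \in I,
\]
over an open box $\Omega \times I$ on which the Hessian of $F$ with respect to
$\bv$ is never the zero matrix.

Let $\chi$ be a smooth probability density with compact support in $\Omega$. For
$u \in I$, let $\nu_u$ be the image of $\chi(\bv) \d\bv$ under
$\bv \mapsto (F(\bv,u), \bv) \in \bR^d$. Fix any diophantine $\bbet \in \bR^d$.
By Theorem \ref{littman} with $p=1$,
\[
\hat\nu_u(\bxi) \ll_u |\bxi|^{-1/2} \ll |\bbet \cdot \bxi|^{-1/2}.
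\]
By Remark \ref{truncate} and Theorem \ref{fibre}, for almost every $u \in I$ we
have $(\bz,u) \in W$ for $\nu_u$-almost every $\bz$. As $\chi$ was arbitrary,
Fubini's theorem shows that almost every point of the graph belongs to $W$.
\end{proof}

\appendix

\section{Planar curves} \label{plane}

We prove Theorem \ref{CC} for $k=2$. Fourier decay alone no longer bounds
$J(n,\bT)$, so we verify \eqref{excess} by a mean square estimate. For earlier
work without monotonicity, concerning simultaneous approximation on the
parabola, see \cite{HuaParabola}.

The points at which the tangent is parallel to an axis are isolated. It
therefore suffices to treat the image $\mu$ of $\chi(s) \d s$ under
$s \mapsto (s,F(s))$. Here $F$ is smooth with $F'F'' \ne 0$ on a compact
interval $I$, and $\chi \ge 0$ is smooth and supported in the interior of $I$.

\subsection{Three known estimates}

Let $\bt \in \bZ \times \bN$. If $t_1 + t_2F'(s) = 0$ for some $s \in I$, which
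is then unique, put
\[
a(\bt) = \chi(s) |t_2 F''(s)|^{-1/2}, \qquad H(\bt) = t_1 s + t_2 F(s).
\]
Otherwise put $a(\bt) = H(\bt) = 0$. Then $0 \le a(\bt) \ll t_2^{-1/2}$, and
$a(\bt) = 0$ unless $|t_1| \asymp t_2$. Stationary phase
\cite[Theorem 7.7.14]{Hor} gives, uniformly in $n \in \bN$ and $\bt$,
\begin{equation} \label{phase}
\hat\mu(n\bt) = e(\pm 1/8) n^{-1/2} a(\bt) e(nH(\bt))
+ O\big((n|\bt|)^{-3/2}\big),
\end{equation}
where the sign is that of $F''$. When $t_2 = 0 \ne t_1$, the same holds with no
main term.

For $\del > 0$, let $R(n,\del)$ count the integers $b \in nI$ with
$\|nF(b/n)\| \le \del$. Then
\begin{equation} \label{counts}
R(n,\del) \ll \del n + n^{2/3}, \qquad
\sum_{n \le Q} R(n,\del) \ll \del Q^2 + Q^{11/10}.
\end{equation}
The first bound is van der Corput's. Indeed, the second derivative test
\cite[Theorem 2.2]{GK} gives $\sum_{b \in nI} e(hnF(b/n)) \ll (hn)^{1/2}$ for
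$h \in \bN$. The Fej\'er kernel then gives
$R(n,\del) \ll \del n + (n/\del)^{1/2}$, and we may increase $\del$ to
$n^{-1/3}$ if it is smaller. The second bound is due to Vaughan and Velani
\cite{VV}, and holds with any exponent greater than $1$ in place of $11/10$.

\subsection{A mean square}

We shorten the range of $n$ by the majorant principle \cite[Chapter 7]{Mon}, and
then read \eqref{phase} backwards to return to lattice points. This use of
duality is in the spirit of \cite{VV, HuaDensity}.

\begin{lem} \label{meansquare}
Let $X \ge 2$ and $N \ge X^{9/8}$. For complex numbers $\zeta_\bt$ with
$|\zeta_\bt| \le 1$, put
\[
Z(n) = \sum_{t_1 \in \bZ} \ \sum_{1 \le t_2 \le X} \zeta_\bt a(\bt) e(nH(\bt)).
\]
Then $Z(n) \ll X^{3/2}$ for all $n \in \bZ$, and
$\sum_{N \le n < 2N} |Z(n)|^2 \ll NX^{15/8}$.
\end{lem}

\begin{proof}
The first claim is the triangle inequality. Let $Z_1$ be the sum with all
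$\zeta_\bt = 1$, and let $M = \lceil X^{9/8} \rceil$. Expanding the square and
using $K_M \ge 0$, we find for any integer $n_0$ that
\[
\sum_{|n| < M} \Big(1 - \frac{|n|}M\Big) |Z(n_0 + n)|^2
\le \sum_{\bt,\bt'} a(\bt) a(\bt') K_M(H(\bt) - H(\bt'))
\le \sum_{|n| < M} |Z_1(n)|^2.
\]
We can cover $[N,2N)$ by $O(N/M)$ intervals $[n_0 - M/2, n_0 + M/2]$, so it
suffices to show that the last sum is $O(X^3)$. The term $n=0$ is acceptable,
and $|Z_1(-n)| = |Z_1(n)|$.

For $n \ge 1$, Poisson summation gives
\[
\sum_{t_1 \in \bZ} \hat\mu(n\bt)
= \frac1n \sum_{b \in \bZ} \chi(b/n) e(t_2 nF(b/n)).
\]
Summing over $1 \le t_2 \le X$ and comparing with \eqref{phase}, we obtain
$Z_1(n) \ll n^{-1/2} Y_n + X^{1/2}/n$, where
\[
Y_n = \sum_{b \in nI} \min\{ X, \|nF(b/n)\|^{-1} \}
\ll \sum_{1 \le 2^j \le X} 2^j R(n,2^{-j}).
\]
The terms $X^{1/2}/n$ contribute $O(X)$ to the sum of squares. For $n \le 2M$,
the first bound in \eqref{counts} gives
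$Y_n \ll n\log X + Xn^{2/3} \ll Xn^{2/3}$. For $1 \le Q \le M$, the second bound
now gives
\[
\sum_{Q \le n < 2Q} \frac{Y_n^2}n \ll XQ^{-1/3} \sum_{n < 2Q} Y_n
\ll XQ^{-1/3} (Q^2 \log X + XQ^{11/10}) \ll X^{23/8} \log X.
\]
Summing over powers of two $Q \le M$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{CC} for $k=2$}

We verify \eqref{excess} with $\eta = 1/2$. Let $N$ be a large power of two, let
$N \le n < 2N$, and let $\bT$ be dyadic with $P = \Pi(\bT) \le (2N)^{3/2}$. If
$c_\bT(\bt) a(\bt) \ne 0$ then $t_2^2 \ll |t_1| t_2 < P$, so $t_2 \le X$ for some
$X \ge 2$ with $X \asymp P^{1/2}$. In particular $X^{9/8} \le N$.

Define $Z(n)$ with $\zeta_\bt = c_\bT(\bt) e(-\bt \cdot \by)$. Insert
\eqref{phase} into \eqref{Jdef}, treating $t_2 < 0$ by conjugation. Since
$\sum_\bt c_\bT(\bt) = P$, we obtain
\[
J(n,\bT) \ll 1 + n^{-1/2} |Z(n)| + n^{-3/2} P \ll 1 + |Z(n)|^2/N.
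\]
Let $C$ be a sufficiently large constant. If $P \le N^{2/3}$, then
$Z(n) \ll N^{1/2}$ and so $J(n,\bT) \le C$. Otherwise, Lemma \ref{meansquare}
gives
\[
\sum_{N \le n < 2N} \frac{(J(n,\bT) - C)_+}P \ll \frac{X^{15/8}}P
\ll P^{-1/16} \le N^{-1/24}.
\]
There are $O((\log N)^2)$ choices of $\bT$. Summing over these and over $N$
proves \eqref{excess}, and Lemma~\ref{criterion} gives $\mu(W) = 0$. \qed

\end{document}
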